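\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\li}{li}

\begin{document}
\title{A short proof of Chen's theorem for almost prime triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heath-Brown and Li proved that for $\gg x/\log^3x$ primes $p\le x$ the
numbers $p+2$ and $p+6$ have at most $2$ and $76$ prime factors
respectively. We give a short proof, whose only sieve inputs are the linear
sieve and the Fundamental Lemma, and whose numerical work can be done by hand.
\end{abstract}

\maketitle

\section{Introduction}

A classical approximation to the twin prime conjecture is the theorem of Chen
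\cite{Ch}, according to which $\Omega(p+2)\le2$ for infinitely many primes
$p$. Here $\Omega$ counts prime factors with multiplicity. Hardy and
Littlewood conjectured further that $p$, $p+2$ and $p+6$ are all prime for
about $Cx/\log^3x$ values of $p\le x$, where $C>0$. Heath-Brown and Li
\cite{HL} obtained the following counterpart of Chen's theorem for this
problem.

\begin{thm}[Heath-Brown and Li]\label{main}
For all sufficiently large $x$ we have
\[\pi_{1,2,76}(x):=\#\{p\le x:\ \Omega(p+2)\le2,\ \Omega(p+6)\le76\}
\gg\frac{x}{\log^3x}.\]
\end{thm}

Their proof develops a form of the Br\"udern--Fouvry vector sieve \cite{BF},
and a Selberg sieve whose dimension changes within the sieving range. It
combines these with Chen's weights for $p+2$ and logarithmic weights for
$p+6$, and ends with a machine computation. Cai \cite{Cai} replaced $76$ by
$14$, using the vector sieve with a larger system of weights and further
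numerical integration. Zhu \cite{Zhu} subsequently reached $11$ (see
\cite[\S1]{NX}).

Our aim is to prove Theorem \ref{main} as simply as possible, and we do not
recover these smaller constants. We need no vector sieve, no Selberg sieve
and no weights for $p+6$. Instead we begin by removing the prime factors
below $x^\delta$ from $(p+2)(p+6)$, where $\delta=10^{-5}$. By the
Fundamental Lemma the surviving primes still obey the Bombieri--Vinogradov
theorem, up to a fixed but minute relative error. Chen's ordinary argument
therefore applies to them, and shows that a proportion of order $\delta$ have
$\Omega(p+2)\le2$.

At first sight this gives only $\Omega(p+6)\le10^5$. However, if $p+6$ has
$77$ or more prime factors, then the product of the smallest $38$ is at most
about $x^{38/77}$, and so lies within the range of the same distribution
estimate. This happens for a proportion at most about
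$(\log\frac1{40\delta})^{38}/38!$ of the survivors, which is less than the
proportion supplied by Chen's argument. Such primes may simply be thrown away.

The individual devices are known. We use Chen's weights and reversal of
r\^oles with the exponents $1/8$ and $1/3$, as in Nathanson
\cite[Chapter 10]{Na}. A preliminary Fundamental Lemma sieve occurs in
\cite[\S3.3]{HL}, over a much shorter range, as a step towards the vector
sieve. Grimmelt and Ter\"av\"ainen \cite{GT} attach pre-sieves to Chen's
sieve, also by way of the vector sieve inequality. Cai \cite{Cai} subtracts
the primes with $\Omega(p+6)$ large, as we do, but counts them by a further
reversal of r\^oles. Finally, controlling an integer by a small divisor is an
idea familiar from work of van der Corput and of Erd\H os \cite{Er} on
divisor sums. The point of this note is that a single distribution estimate,
Proposition \ref{dist}, serves both for Chen's argument and for the bound
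$76$.

\section{The basic setup}

The letters $p$ and $q$, with or without subscripts, stand for primes, and
$x$ is sufficiently large throughout. We write $\omega(n)$ for the number of
distinct prime factors of $n$, and put
\[P(u)=\prod_{p<u}p,\qquad P(u,v)=\prod_{u\le p<v}p,\qquad
\li(x)=\int_2^x\frac{dt}{\log t}.\]
For a finite sequence $\cU$ of integers, $\cU_d$ is the subsequence of
multiples of $d$, and $S(\cU;u)$ is the number of terms coprime to $P(u)$.
Our parameters are
\[\delta=10^{-5},\quad\theta=0.499,\qquad
w=x^\delta,\quad z=x^{1/8},\quad y=x^{1/3},\quad D=x^\theta.\]
We define
\begin{align*}
\A&=\{p+2:\ z\le p\le x,\ \big((p+2)(p+6),P(w)\big)=1\},\\
\cM&=\{p_1p_2:\ z\le p_1<y\le p_2\le(x/p_1)^{1/2}\},\\
\B&=\{mp-2:\ m\in\cM,\ z\le p\le x/m,\ \big((mp-2)(mp+4),P(w)\big)=1\},
\end{align*}
where $\B$ has one term for each pair $(m,p)$. We also set
\[T=\#\{n\in\A:\ n+4\le x,\ n+4\text{ square-free},\ \Omega(n+4)\ge77\}.\]
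Chen's inequality then takes the following form.

\begin{lem}\label{chen}
We have $\pi_{1,2,76}(x)\ge S_1-T+O(x/w)$, where
\[S_1=S(\A;z)-\frac12\sum_{z\le q<y}S(\A_q;z)-\frac12S(\B;y).\]
\end{lem}

\begin{proof}
Give each $n\in\A$ coprime to $P(z)$ the weight
$1-\frac12j(n)-\frac12\chi(n)$. Here $j(n)$ is the number of primes $q<y$
dividing $n$, and $\chi$ is the indicator function of the numbers
$mp_3\le x$ with $m\in\cM$ and $p_3\ge y$. If $\chi(n)=1$ then $n-2$ is a
prime exceeding $y$ and $n+4$ is coprime to $P(w)$, so that $n-2$ is counted
by $S(\B;y)$. The weights therefore sum to at least $S_1$. Since none exceeds
$1$, at least $S_1$ values of $n$ have positive weight.

Discard those $n$ for which $n>x-4$, or for which $n$ or $n+4$ is not
square-free. Both numbers are coprime to $P(w)$, so we lose
$O(1+\sum_{q\ge w}x/q^2)=O(x/w)$ values.

Suppose that a remaining $n$ has $\Omega(n)\ge3$. As $n<y^3$, at most two of
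its prime factors are $y$ or more. Hence either $j(n)\ge2$, or else
$n=p_1p_2p_3$ with $z\le p_1<y\le p_2<p_3$. In the second case
$p_1p_2^2<x$, so that $j(n)=\chi(n)=1$. In neither case is the weight
positive. Thus every remaining $n$ has $\Omega(n)\le2$, and at most $T$ of
them have $\Omega(n+4)\ge77$.
\end{proof}

We shall compare $S_1$ and $T$ with
\begin{equation}\label{Xdef}
X=V\li(x),\qquad\text{where}\qquad
V=\frac12\prod_{5\le p<w}\Big(1-\frac2{p-1}\Big).
\end{equation}
Mertens' theorem gives $X\asymp x/\log^3x$, so it is enough to prove that
$S_1-T\gg X$.

\section{Sieving tools}

Apart from the Prime Number Theorem and Mertens' estimates, we quote three
standard results.

\subsection{The linear sieve}

\begin{lem}\label{linear}
Let $\cU$ be a finite sequence of integers coprime to $P(w)$. Let $Z>0$,
$z\le u\le y$ and $\Delta=u^s$, and put
\[R=\sum_{d\le\Delta,\ d\mid P(w,u)}\Big|\#\cU_d-\frac Z{\phi(d)}\Big|.\]
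Then, uniformly as $x\to\infty$,
\begin{align*}
S(\cU;u)&\le\{1+o(1)\}\,2e^\gamma Z\frac{\log w}{\log\Delta}+R
&&(1\le s\le3),\\
S(\cU;u)&\ge\{\log(s-1)+o(1)\}\,2e^\gamma Z\frac{\log w}{\log\Delta}-R
&&(2\le s\le4).
\end{align*}
\end{lem}

This is the Rosser--Iwaniec sieve \cite[(12.12) and (12.13)]{FI}, with
density $1/(p-1)$ for $p\ge w$ and $0$ for $p<w$. This density satisfies the
linear sieve hypothesis with an absolute constant. We have inserted the
values $F(s)=2e^\gamma/s$ and $f(s)=2e^\gamma s^{-1}\log(s-1)$, valid in the
stated ranges, and the estimate
$\prod_{w\le p<u}(1-\frac1{p-1})\sim\log w/\log u$.

\subsection{The Fundamental Lemma}
We need a version with an explicit constant, which is provided by
Friedlander and Iwaniec \cite[Lemma 6.8 and Theorem 6.9]{FI}.

\begin{lem}\label{fund}
Let $\kappa>0$ and $K>1$. Let $g$ be multiplicative, with $0\le g(p)<1$ and
\begin{equation}\label{dim}
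\prod_{u\le p<v}(1-g(p))^{-1}\le K\Big(\frac{\log v}{\log u}\Big)^\kappa
\qquad(2\le u<v),
\end{equation}
and put $V_g=\prod_{p<w}(1-g(p))$. Then for any finite sequence $\cU$ of
integers, any $Z\ge0$ and any $s\ge9\kappa+1$ we have
\[|S(\cU;w)-ZV_g|\le e^{9\kappa-s}K^{10}ZV_g
+\sum_{\ell\le w^s,\ \ell\mid P(w)}|\#\cU_\ell-g(\ell)Z|.\]
\end{lem}

We shall take $\kappa=K=2$ and $s=90$, so that
$e^{9\kappa-s}K^{10}<10^{-20}$ with much to spare.

\subsection{Two versions of the Bombieri--Vinogradov theorem}
The first is a case of the mean value theorem of Pan and Ding; see
\cite[Corollary 8.12]{PP} or \cite[Lemma 2.3]{Wu}. The classical theorem
corresponds to $\cN=\{1\}$.

\begin{lem}\label{BV}
There is a constant $B$ such that, uniformly for sets $\cN$ of positive
integers $m\le x^{2/3}$,
\[\sum_{k\le x^{1/2}(\log x)^{-B}}\mu^2(k)3^{\omega(k)}\max_{(a,k)=1}
\Bigg|\sum_{\substack{m\in\cN\\(m,k)=1}}
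\Bigg(\sum_{\substack{p\le x/m\\ mp\equiv a\,(\mathrm{mod}\,k)}}1
-\frac{\li(x/m)}{\phi(k)}\Bigg)\Bigg|\ll\frac x{\log^4x}.\]
\end{lem}

The second says that this equidistribution very nearly survives our
preliminary sifting.

\begin{prop}\label{dist}
Let $\cN$ be a set of positive integers $m\le x^{2/3}$, all coprime to
$P(z)$, and put $Y=\sum_{m\in\cN}\li(x/m)$. Let $Q(n)$ be either
$(n+2)(n+6)$ or $(n-2)(n+4)$. Write $N(d,a)$ for the number of pairs $(m,p)$
with
\[m\in\cN,\qquad z\le p\le x/m,\qquad\big(Q(mp),P(w)\big)=1,\qquad
mp\equiv a\pmod d.\]
Then
\[\sum_{d\le D,\ d\mid P(w,x)}\ \max_{(a,d)=1}
\Big|N(d,a)-\frac{VY}{\phi(d)}\Big|
\le10^{-10}VY+O\Big(\frac x{\log^4x}\Big).\]
\end{prop}

This will be deduced from Lemmas \ref{fund} and \ref{BV} in
\S\ref{sec:dist}.

\section{Proof of the Theorem}

Apply Proposition \ref{dist} with $\cN=\{1\}$ and $Q(n)=(n+2)(n+6)$, so that
$VY=X$. On writing
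\[r(d)=\max_{(a,d)=1}
\Big|\#\{p:\ p+2\in\A,\ p\equiv a\ (\mathrm{mod}\ d)\}-\frac X{\phi(d)}\Big|\]
we obtain
\begin{equation}\label{rem}
\sum_{d\le D,\ d\mid P(w,x)}r(d)\le10^{-9}X.
\end{equation}
We shall use the class $a=-2$ to sieve $\A$, and the class $a=-6$ to bound
$T$. The main terms in $S_1$ will all be multiples of
\begin{equation}\label{Mdef}
M=2e^\gamma X\frac{\log w}{\log D}=\frac{2e^\gamma\delta}{\theta}X
>7\cdot10^{-5}X.
\end{equation}

\subsection{A lower bound for $S(\A;z)$}
We use Lemma \ref{linear} with $Z=X$, $u=z$ and $\Delta=D$, so that
$s=8\theta=3.992$. In view of \eqref{rem} this gives
\begin{equation}\label{e1}
S(\A;z)\ge\{\log(8\theta-1)+o(1)\}M-10^{-9}X.
\end{equation}

\subsection{The sum of the $S(\A_q;z)$}
For $z\le q<y$ we take $Z=X/(q-1)$, $u=z$ and $\Delta=D/q$. Then
$1<8\theta-\frac83\le s\le8\theta-1<3$, whence
\[S(\A_q;z)\le\{1+o(1)\}\frac M{q-1}\,\frac{\log D}{\log(D/q)}
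+\sum_{d\le D/q,\ d\mid P(w,z)}r(qd).\]
The products $qd$ are distinct, since $q$ is the largest prime factor of
$qd$, and so \eqref{rem} bounds the total remainder. By partial summation,
\[\sum_{z\le q<y}\frac1{q-1}\,\frac{\log D}{\log(D/q)}
\sim\int_{1/8}^{1/3}\frac{\theta\,dt}{t(\theta-t)}
=\log\frac{8\theta-1}{3\theta-1}.\]
Thus
\begin{equation}\label{e2}
\sum_{z\le q<y}S(\A_q;z)
\le\Big\{\log\frac{8\theta-1}{3\theta-1}+o(1)\Big\}M+10^{-9}X.
\end{equation}

\subsection{The r\^ole-reversal term $S(\B;y)$}
Each $p_1p_2\in\cM$ is coprime to $P(z)$ and is at most
$(xp_1)^{1/2}\le x^{2/3}$. We may therefore apply Proposition \ref{dist}
with $\cN=\cM$ and $Q(n)=(n-2)(n+4)$. The Prime Number Theorem gives
$Y\sim c\li(x)$, where
\[c=\int_{1/8}^{1/3}\int_{1/3}^{(1-t)/2}\frac{du\,dt}{tu(1-t-u)}
=\int_{1/8}^{1/3}\frac{\log(2-3t)}{t(1-t)}\,dt.\]
The logarithm lies below its tangent at $4/3$, so that
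$\log(2-3t)\le\frac12+\log\frac43-\frac94t$. Hence
\[c\le\Big(\frac12+\log\frac43\Big)\log\frac72-\frac94\log\frac{21}{16}
<0.788\times1.253-2.25\times0.271<0.38.\]
Now use Lemma \ref{linear} with $Z=VY\sim cX$, $u=y$ and $\Delta=D$, so that
$s=3\theta=1.497$. Since $\#\B_d=N(d,2)$, the proposition shows that
$R\le10^{-9}X$, and we find that
\begin{equation}\label{e3}
S(\B;y)\le0.38M+10^{-9}X.
\end{equation}

\subsection{Primes for which $p+6$ has many factors}
Suppose that $n=p+2$ is counted by $T$. Then $p+6=q_1\cdots q_k\le x$, with
$w\le q_1<\dots<q_k$ and $k\ge77$. If $d=q_1\cdots q_{38}$, we have
$p\equiv-6\pmod d$ and
\[d\le x^{38/77}<D,\qquad q_{38}^{40}<q_{38}q_{39}\cdots q_{77}\le x.\]
It follows from \eqref{rem} that
\[T\le\sum_{\substack{d\le D,\ d\mid P(w,x^{1/40})\\ \omega(d)=38}}
\Big(\frac X{\phi(d)}+r(d)\Big)
\le\frac X{38!}\Bigg(\sum_{w\le q<x^{1/40}}\frac1{q-1}\Bigg)^{38}+10^{-9}X.\]
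The sum over $q$ tends to $\log\frac1{40\delta}=\log2500<8$. Moreover
$38!>(38/e)^{38}$, so that $8^{38}/38!<0.6^{38}<10^{-8}$. We conclude that
\begin{equation}\label{e4}
T\le2\cdot10^{-8}X.
\end{equation}

\subsection{Conclusion}
Together, \eqref{e1}, \eqref{e2} and \eqref{e3} yield
\[S_1\ge\frac12\Big\{\log\big((8\theta-1)(3\theta-1)\big)-0.38+o(1)\Big\}M
-2\cdot10^{-9}X.\]
Here $(8\theta-1)(3\theta-1)=2.992\times0.497>1.48>e^{0.39}$. By
\eqref{Mdef} we therefore have
\[S_1\ge0.005M-2\cdot10^{-9}X\ge3\cdot10^{-7}X.\]
Lemma \ref{chen} and \eqref{e4} now show that
\[\pi_{1,2,76}(x)\ge2\cdot10^{-7}X\gg\frac x{\log^3x},\]
which is Theorem \ref{main}.

\section{The distribution of the sifted sequences}\label{sec:dist}

It remains to establish Proposition \ref{dist}. Let $\cS$ be the sequence of
products $mp$ with $m\in\cN$ and $z\le p\le x/m$, and put
\[E(k)=\max_{(a,k)=1}
\Big|\#\{n\in\cS:\ n\equiv a\ (\mathrm{mod}\ k)\}-\frac Y{\phi(k)}\Big|.\]
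For $k\le x^{1/2}$ this differs from the maximum in Lemma \ref{BV} in two
ways. First, we have omitted the products $mp$ with $p<z$. These are distinct
integers below $x^{19/24}$, so $O(x^{19/24}/k)$ of them lie in any one class.
Secondly, we have included those $m$ with $(m,k)>1$. These add nothing to the
count. They add $O(xz^{-1}\log x)$ to $Y$, since each is a multiple of one of
the at most four primes $q\ge z$ dividing $k$. The total discrepancy is thus
$O(x^{9/10}/\phi(k))$. Since
$\sum_{k\le x}\mu^2(k)3^{\omega(k)}/\phi(k)\ll\log^3x$, Lemma \ref{BV} gives
\begin{equation}\label{BV2}
\sum_{k\le x^{1/2}(\log x)^{-B}}\mu^2(k)3^{\omega(k)}E(k)
\ll\frac x{\log^4x}.
\end{equation}

Let $\nu(p)$ be the number of non-zero roots of $Q$ modulo $p$. For either
choice of $Q$ we have $\nu(2)=0$, $\nu(3)=1$, and $\nu(p)=2$ for $p\ge5$.
Hence \eqref{Xdef} reads
\[V=\prod_{p<w}\Big(1-\frac{\nu(p)}{p-1}\Big).\]
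We treat the first few primes separately, so as to know the constant $K$ in
\eqref{dim}. Put $g(p)=2/(p-1)$ for $p\ge w_0$ and $g(p)=0$ for $p<w_0$. By
Mertens' theorem we can fix an absolute constant $w_0\ge5$ for which
\eqref{dim} holds with $\kappa=K=2$. Write
\[W=P(w_0),\qquad V_0=\prod_{p<w_0}\Big(1-\frac{\nu(p)}{p-1}\Big),\]
so that $V=V_0V_g$.

Given $d\mid P(w,x)$ and $(a,d)=1$, let $\cU$ be the sequence of values
$Q(n)$, where $n\in\cS$, $n\equiv a\pmod d$ and $(Q(n),W)=1$. Then
$N(d,a)=S(\cU;w)$. If $\ell\mid P(w_0,w)$, the numbers $W$, $\ell$ and $d$
are coprime in pairs, and each $n\in\cS$ is coprime to $W\ell$. By the
Chinese Remainder Theorem, $\#\cU_\ell$ therefore counts the $n\in\cS$ in a
union of exactly $V_0\phi(W)2^{\omega(\ell)}$ reduced classes modulo
$W\ell d$. Consequently
\[\Big|\#\cU_\ell-g(\ell)\frac{V_0Y}{\phi(d)}\Big|
\le W2^{\omega(\ell)}E(W\ell d).\]
For all other $\ell\mid P(w)$, both $\#\cU_\ell$ and $g(\ell)$ vanish. Lemma
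\ref{fund}, with $Z=V_0Y/\phi(d)$ and $s=90$, now gives
\[\max_{(a,d)=1}\Big|N(d,a)-\frac{VY}{\phi(d)}\Big|
\le10^{-20}\frac{VY}{\phi(d)}
+W\sum_{\ell\le w^{90},\ \ell\mid P(w_0,w)}2^{\omega(\ell)}E(W\ell d).\]

We sum this over $d\le D$ with $d\mid P(w,x)$. The first term on the right
contributes at most $10^{-10}VY$, because
\[\sum_{d\mid P(w,x)}\frac1{\phi(d)}
=\prod_{w\le p<x}\Big(1-\frac1p\Big)^{-1}\sim\delta^{-1}=10^5.\]
In the second term the modulus $k=W\ell d$ is square-free, determines $\ell$
and $d$, and is at most $Ww^{90}D=Wx^{0.4999}$. By \eqref{BV2} this term
contributes $O(x/\log^4x)$, and the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{BF} J. Br\"udern and \'E. Fouvry, Lagrange's four squares theorem
with almost prime variables, \emph{J. Reine Angew. Math.} 454 (1994), 59--96.

\bibitem{Cai} Y. Cai, Almost prime triples and Chen's theorem,
\emph{Acta Arith.} 179 (2017), 233--250.

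\bibitem{Ch} J.-R. Chen, On the representation of a larger even integer as
the sum of a prime and the product of at most two primes,
\emph{Sci. Sinica} 16 (1973), 157--176.

\bibitem{Er} P. Erd\H os, On the sum $\sum_{k=1}^xd(f(k))$,
\emph{J. London Math. Soc.} 27 (1952), 7--15.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro},
Amer. Math. Soc. Colloq. Publ. 57, Providence, RI, 2010.

\bibitem{GT} L. Grimmelt and J. Ter\"av\"ainen, The exceptional set in
Goldbach's problem with almost twin primes, arXiv:2207.08805.

\bibitem{HL} D. R. Heath-Brown and X. Li, Almost prime triples and Chen's
theorem, arXiv:1504.00533.

\bibitem{NX} K. Nath and L. Xie, Almost primes and primes that are sums of
two squares plus 1, arXiv:2501.16723.

\bibitem{Na} M. B. Nathanson, \emph{Additive Number Theory: The Classical
Bases}, Graduate Texts in Math. 164, Springer, New York, 1996.

\bibitem{PP} C. D. Pan and C. B. Pan, \emph{Goldbach Conjecture},
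Science Press, Beijing, 1992.

\bibitem{Wu} J. Wu, Chen's double sieve, Goldbach's conjecture and the twin
prime problem, \emph{Acta Arith.} 114 (2004), 215--273.

\bibitem{Zhu} L. Zhu, Almost prime triples and Chen's theorem (2024), as
cited in \cite{NX}.

\end{thebibliography}

\end{document}
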